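\documentclass[preprint]{elsarticle}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{{\rm e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spann}{\operatorname{span}}
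\newcommand{\rate}{\operatorname{rate}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\begin{frontmatter}

\title{\textbf{The Kolmogorov Barrier for Nonlinear Approximation of Holomorphic Mappings}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper shows that Kolmogorov widths, although defined through linear subspaces, determine the optimal convergence rate of nonlinear methods for holomorphic functions of infinitely many variables. Let $\cK$ be a compact subset of a Hilbert space that is convex or, like the solution manifold of a parametrized PDE, a holomorphic image of a compact convex set. If the widths of $\cK$ have decay exponent $s$, then the optimal exponent for approximating bounded holomorphic functions on $\cK$ is exactly $s$. This is so whether one counts bits, continuous parameters, pseudo-dimension or randomized adaptive samples, and even when $\cK$ itself can be compressed faster by nonlinear methods. In Banach spaces, the optimal mean-square exponent is the smallest width exponent of a Hilbert-valued holomorphic image of $\cK$. We prove that this exponent is already attained by a linear image whenever all linear images have exponent above $1/2$, and that this threshold is sharp. For Hilbert-valued mappings, this strengthens the theorems of Cohen and DeVore and of Li and Zhang. The lower bounds combine a product inequality for holomorphic functions with random polynomials of high degree.
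\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:introduction}

Reduced basis methods and other forms of projection-based model reduction \cite{QMN} solve a whole family of parametrized partial differential equations (PDEs) in one low-dimensional linear space. For a bounded set $\cK$ in a Banach space $X$, the limit of what such a space can achieve is the Kolmogorov $n$-width
\[
d_n(\cK)_X:=\inf_{\dim V\le n}\ \sup_{x\in\cK}\dist(x,V)_X .
\]
In Hilbert spaces, greedy algorithms reproduce its algebraic decay \cite{Binev}. We measure the algebraic decay of a bounded sequence $(a_n)$, and of the widths in particular, by
\[
\rate(a_n):=\sup\{t\ge0:a_n=O(n^{-t})\}\in[0,\infty],
\qquad
s(\cK):=\rate\bigl(d_n(\cK)_X\bigr).
\]

For many PDEs, the parameter-to-solution map extends holomorphically to a complex neighborhood of the parameter set \cite{CDS,CDActa}. Let $X,Y$ be complex Banach spaces, $\cO\subset X$ be open, $\cK\subset\cO$ be compact, and $u:\cO\to Y$ be bounded and holomorphic. Cohen and DeVore \cite{CD} proved that $s(u(\cK))\ge s(\cK)-1$ and asked whether the loss is necessary. Li and Zhang \cite[Theorem~1.1]{LZ} recently proved that under the same assumptions
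\begin{equation}\label{eq:LZ}
s(u(\cK))\ge s(\cK).
\end{equation}
Fast decay of the widths of the parameter set is therefore sufficient for efficient approximation.

Slow decay is called the Kolmogorov barrier. It is usually regarded as a defect of linear methods, and it is a main motivation for nonlinear reduced models and neural surrogates \cite{OR,HPU}. Indeed, nonlinear methods often compress $\cK$ much better. For example, let
\begin{equation}\label{eq:sobolev}
\cK=\text{the closure in $L^2$ of the unit ball of }W^{r,p}((0,1)^d),
\qquad 1\le p<2,\quad \frac rd>\frac1p-\frac12 .
\end{equation}
Then $s(\cK)=r/d-1/p+1/2$, whereas $n$ bits describe every element of $\cK$ with error $O(n^{-r/d})$, see \cite{BS,LGM}. A surrogate model, however, has to do more than compress its input. It has to approximate a function on $\cK$, such as a quantity of interest or a coordinate of an unknown vector field, about which one often knows little beyond holomorphy. This raises the question converse to \eqref{eq:LZ}: is $s(\cK)$ merely the rate of linear methods, or is it the true complexity of holomorphic functions on $\cK$?

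In finite dimensions, the size of classes of holomorphic functions is a classical problem of Kolmogorov \cite{KT,BN,Finski}. There the errors decay faster than any power, so algebraic gaps between linear and nonlinear methods are invisible. In infinite dimensions, Lipschitz and $C^k$ classes generally admit no algebraic rate \cite{KLM}. The sharp results for holomorphic classes that we know of concern weighted cubes, with bounds imposed on neighborhoods of $\ell_1$ type \cite{ADM,HWZ}. The lower bounds of Hoang, Wang and Zech \cite{HWZ} are attained by affine mappings. Affine functions cannot answer our question: by duality of entropy numbers \cite{AMS}, $n$ bits describe any linear functional of norm one on the set \eqref{eq:sobolev} with uniform error $O(n^{-r/d})$.

The aim of this paper is to answer the question for all convex sets and all their holomorphic images. Let $\cH(\cO;Y)$ be the set of holomorphic mappings $\cO\to Y$ bounded in norm by one, and let $\cF:=\cH(\cO):=\cH(\cO;\C)$. For a Borel probability measure $\mu$ on $\cK$, we consider the following \emph{five optimal errors}, all measured in $L^2(\mu)$ and in the worst case over $f\in\cF$.
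\begin{enumerate}[label=(\alph*),leftmargin=2.4em]
\item The Kolmogorov width $d_n(\cF)$ is the error of the best $n$-dimensional linear space.
\item The entropy number $\varepsilon_n(\cF)$ is the error of the best set of $2^n$ functions, that is, of the best encoding with $n$ bits.
\item The manifold width $\delta_n(\cF)$ \cite{DHM} is the error of the best approximation $D(E(f))$, where $E:\cF\to\R^n$ is continuous in the supremum norm on $\cO$ and $D:\R^n\to L^2(\mu)$ is arbitrary.
\item The pseudo-dimensional width $\rho_n(\cF)$ \cite{MR} is the error of the best set $\cG$ of Borel functions such that $\operatorname{Re}\cG$ and $\operatorname{Im}\cG$ have pseudo-dimension at most $n$.
\item The recovery error $R_n(\cF)$ is the expected error of the best measurable, randomized and adaptive algorithm that uses at most $n$ values of $f$ at points of $\cO$.
\end{enumerate}
We say that $\cK$ is \emph{holomorphically parametrized} if $\cK=\Phi(\cQ)$, where $\cQ$ is a nonempty compact convex subset of some complex Banach space and $\Phi$ is holomorphic near $\cQ$. This covers compact convex sets, as well as the solution manifolds of the PDEs in \cite{CD,LZ} over convex parameter sets. Our main result is that nonlinear methods gain nothing on such sets.

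\begin{theorem}\label{thm:hilbert}
Let $\cK$ be a holomorphically parametrized subset of a complex Hilbert space, and let $\cO\supset\cK$ be open and bounded. Then
\begin{equation}\label{eq:uniform}
\rate\bigl(\varepsilon_n(\cF)_{C(\cK)}\bigr)=\rate\bigl(d_n(\cF)_{C(\cK)}\bigr)=s(\cK).
\end{equation}
Moreover, the five optimal errors have rate at least $s(\cK)$ for every $\mu$, and there is a single $\mu$ for which all of them have rate exactly $s(\cK)$.
\end{theorem}

Thus the entropy of holomorphic functions on $\cK$ is governed by the linear widths of $\cK$ and not by its entropy. For the set \eqref{eq:sobolev}, the optimal rate is $r/d-1/p+1/2$, and the whole advantage of nonlinear approximation is lost. In general, algebraic decay of $d_n(\cK)$ is necessary as well as sufficient for an algebraic rate that holds for all $\mu$. The obstruction is also present for a generic individual function.

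\begin{corollary}\label{cor:generic}
In Theorem~\ref{thm:hilbert}, let $s(\cK)<\infty$ and let $\mu$ be the measure provided there. Let $\cG_n$ be sets of Borel functions on $\cK$ whose real and imaginary parts have pseudo-dimension at most $n^{1+o(1)}$. Then the functions $f$ with $\rate(\dist(f,\cG_n)_{L^2(\mu)})>s(\cK)$ form a meager subset of $H^\infty(\cO)$.
\end{corollary}

A ReLU architecture with $n$ weights and depth $L$ has pseudo-dimension $O(nL\log n)$ \cite{BHLM}, and composition with a fixed input map does not increase it. Hence Corollary~\ref{cor:generic} applies to networks of depth $n^{o(1)}$ with unrestricted real weights. It still applies when the network is preceded, free of charge, by an arbitrary nonlinear encoder adapted to $\cK$ and $\mu$.

PDE coefficients usually belong to a non-Hilbert space such as $L^\infty$. For a compact subset $\cK$ of a bounded open set $\cO$ in a Banach space $X$, we define
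\[
\sigma(\cK,\cO):=\inf_{u\in\cH(\cO;\ell_2)}s(u(\cK)),
\qquad
\lambda(\cK):=\inf_{L\in\mathcal L(X,\ell_2)}s(L(\cK)).
\]
The first number is the best rate of linear model reduction that holomorphy can guarantee for a Hilbert solution space. By \eqref{eq:LZ},
\begin{equation}\label{eq:chain}
s(\cK)\le\sigma(\cK,\cO)\le\lambda(\cK).
\end{equation}
The three numbers coincide when $X$ is a Hilbert space, since $L$ may then be isometric on the span of $\cK$. Theorem~\ref{thm:hilbert} is therefore a special case of the next result, which says that approximating one scalar function by any of these methods is as hard as linearly reducing the worst solution manifold.

\begin{theorem}\label{thm:banach}
Let $\cK$ be a holomorphically parametrized subset of a complex Banach space, and let $\cO\supset\cK$ be open and bounded. The five optimal errors have rate at least $\sigma(\cK,\cO)$ for every $\mu$, and there is a single $\mu$ for which all of them have rate exactly $\sigma(\cK,\cO)$. If $\sigma(\cK,\cO)=s(\cK)$, then \eqref{eq:uniform} holds as well.
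\end{theorem}

For example, let $\cK$ be the closure in $X=L^\infty$ of a ball of $W^{r,p}((0,1)^d)$, with $1\le p\le\infty$ and $r>d/p$. Its widths have the same rate $r/d-(1/p-1/2)_+$ in $L^\infty$ and in $L^2$, see \cite{Kashin,Vybiral}. Hence equality holds in \eqref{eq:chain}, and this rate is optimal both uniformly and in mean square.

In general, the first inequality in \eqref{eq:chain} can be strict, so that \eqref{eq:LZ} is not sharp for a given set. Our third theorem identifies the sharp exponent: above a threshold, holomorphic mappings are exactly as good as linear ones on every individual set.

\begin{theorem}\label{thm:linear}
Let $X$ denote a complex Banach space, $\cO\subset X$ a bounded open set, and $\cK\subset\cO$ a compact set.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item If $\lambda(\cK)>1/2$, then $\sigma(\cK,\cO)=\lambda(\cK)$.
\item There exist $X$, $\cO$ and a convex $\cK$ with $\lambda(\cK)=1/2$ and $\sigma(\cK,\cO)=0$.
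\end{enumerate}
\end{theorem}

For the affine model $\cK=\{\bar a+\sum_jy_j\psi_j:y_j\in[-1,1]\}$ with $(\|\psi_j\|_X)\in\ell_p$ and $0<p<1$, both \cite{CDS} and \eqref{eq:LZ} guarantee the width exponent $1/p-1$ for the solution manifold. For Hilbert solution spaces, Theorem~\ref{thm:linear} gives $1/p-1/2$, see Remark~\ref{rem:affine}.

Finally, the standard examples of the Kolmogorov barrier come from transport, where the parametrization is not holomorphic. For arbitrary sets, nonlinear methods can gain up to half a power, but this gain disappears under superposition.

\begin{theorem}\label{thm:sums}
Let $\cM$ be any nonempty compact subset of a complex Hilbert space, let $\cK=\cM+\cdots+\cM$ with $k\ge1$ summands, and let $\cO\supset\cK$ be open and bounded. Then there is a measure $\mu$ on $\cK$ for which the rates of the five optimal errors lie in $[s(\cM),\,s(\cM)+\frac1{2k}]$.
\end{theorem}

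For the moving front $\cM=\{\mathbf 1_{(0,y)}:0\le y\le1\}\subset L^2(0,1)$, one has $s(\cM)=1/2$, cf.\ \cite{OR}. A superposition of $k$ fronts is described exactly by $k$ numbers. Nevertheless, none of the above methods approximates all holomorphic functions of it at a rate above $\frac12+\frac1{2k}$.

The remaining sections are arranged as follows. Section~\ref{sec:prelim} collects the tools, including a product inequality and a Gaussian criterion for lower bounds. Theorems~\ref{thm:hilbert} and~\ref{thm:banach} and Corollary~\ref{cor:generic} are proved in Section~\ref{sec:main}. Sections~\ref{sec:linear} and~\ref{sec:sums} contain the proofs of Theorems~\ref{thm:linear} and~\ref{thm:sums}, and Section~\ref{sec:conclusion} discusses the scope of the results.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

All Banach spaces are complex, and inner products are linear in the first argument. We write $|\cdot|$ for the Euclidean norm, $B_X(a,r)$ for an open ball, and $\|\cdot\|_\infty$ for the supremum norm in the space $H^\infty(\cO)$ of bounded holomorphic functions. The standard Gaussian measure on $\R^N$ is denoted by $\gamma_N$. A standard complex Gaussian vector is $g=(\xi+\mathrm i\xi')/\sqrt2$ with independent $\xi,\xi'\sim\gamma_N$. For $0<p<\infty$, the Schatten quasi-norm $\|\cdot\|_{S_p}$ is the $\ell_p$ quasi-norm of the singular values, and it satisfies H\"older's inequality. The pseudo-dimension of a set of real functions is the Vapnik--Chervonenkis dimension of their subgraphs. It is at most $n$ for an $n$-dimensional linear space. It does not increase under truncation, multiplication by a positive constant, or addition of a fixed function.

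\subsection{Complex analysis in Banach spaces}

The Cauchy inequality and the polarization formula give the following standard expansion, see \cite[Sections~2 and~7]{MujicaBook} and \cite[Lemma~3.1]{LZ}.

\begin{lemma}\label{lem:taylor}
If $u\in\cH(\cO;Y)$ and $B_X(a,r_0)\subset\cO$, then there are $l$-linear mappings $A_l:X^l\to Y$ with $\|A_l\|\le(\ee/r_0)^l$ such that $u(a+h)=u(a)+\sum_{l\ge1}A_l(h,\ldots,h)$ whenever $\|h\|_X<r_0$.
\end{lemma}

The next lemma says that holomorphic functions which are large at nearby points are simultaneously large somewhere. It is a local counterpart of the lower bounds for products of polynomials in \cite{BST}, and it uses logarithmic means in the manner of Mahler \cite{Mahler}.

\begin{lemma}[Product inequality]\label{lem:product}
Let $\cQ$ be a compact convex subset of an open set $\cU$ in a Banach space $Z$, and let $k\ge1$ and $\eta>0$. There is $r>0$ with the following property. For all $f_1,\ldots,f_k\in\cH(\cU)$ and all $z_1,\ldots,z_k\in\cQ$ with mutual distances at most $r$, some $z\in\cQ$ satisfies
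\[
\prod_{i=1}^k|f_i(z)|\ge\Bigl(\prod_{i=1}^k|f_i(z_i)|\Bigr)^{1+\eta}.
\]
\end{lemma}

\begin{proof}
Choose $\eta'>0$ with $(1+\eta')^k\le1+\eta$. We first show that, if $\epsilon\in(0,1)$ is small enough, every holomorphic $f$ on the unit disc with $|f|\le1$ satisfies
\begin{equation}\label{eq:logmean}
\frac1\epsilon\int_0^\epsilon\log|f(t)|\,dt\ge(1+\eta')\log|f(0)|.
\end{equation}
We may assume $f(0)\ne0$. Factoring out the Blaschke product over the zeros $w_j$ gives
\[
-\log|f|=h+\sum_jG(\cdot,w_j),\qquad G(z,w):=\log\Bigl|\frac{1-\bar wz}{z-w}\Bigr|\ge0,
\]
where $h\ge0$ is harmonic. It suffices to bound the mean over $[0,\epsilon]$ of each term by $1+\eta'$ times its value at zero. For $h$, and for $G(\cdot,w)$ with $|w|\ge\sqrt\epsilon$, Harnack's inequality in $\{|z|<\sqrt\epsilon\}$ gives the factor $(1+\sqrt\epsilon)/(1-\sqrt\epsilon)$. For $0<|w|<\sqrt\epsilon$ and $t\in[0,\epsilon]$, we have
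\[
G(t,w)-G(0,w)\le\log2+\log\Bigl(1+\frac{\epsilon}{|t-w|}\Bigr).
\]
The mean of the right-hand side is at most $\log2+2\int_0^{1/2}\log(1+1/x)\,dx<3$, while $G(0,w)\ge\frac12\log(1/\epsilon)$. This gives the factor $1+6/\log(1/\epsilon)$. Both factors tend to one as $\epsilon\to0$, which proves \eqref{eq:logmean}.

Now choose $r_0>0$ with $\cQ+B_Z(0,r_0)\subset\cU$, and put $r:=\epsilon r_0$. Let $f,\tilde f\in\cH(\cU)$ and $x,y\in\cQ$ with $\|x-y\|_Z\le r$. Apply \eqref{eq:logmean} to $\zeta\mapsto f(x+\zeta(y-x)/\epsilon)$ and to $\zeta\mapsto\tilde f(y+\zeta(x-y)/\epsilon)$. Both means are taken over the segment $[x,y]\subset\cQ$. Adding them, we find $z\in[x,y]$ with
\[
|f(z)\tilde f(z)|\ge|f(x)\tilde f(y)|^{1+\eta'}.
\]
Start from $x=z_1$ and use this for $j=1,\ldots,k-1$, with $f=f_1\cdots f_j$, $\tilde f=f_{j+1}$, $y=z_{j+1}$ and $x$ the point found last. That point lies in the convex hull of $z_1,\ldots,z_j$, so $\|x-y\|_Z\le r$. Since all moduli are at most one, the assertion follows.
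\end{proof}

\subsection{Three estimates in Hilbert spaces}

The first estimate uses the greedy algorithm of the reduced basis method to find scales on which its errors are nearly constant.

\begin{lemma}\label{lem:flat}
Let $\cM$ be a compact subset of a Hilbert space, and let $s(\cM)<\tau<\infty$. For infinitely many $m$, there exist $v_1,\ldots,v_m\in\cM$, orthonormal vectors $e_1,\ldots,e_m$ and $b\ge(2m)^{-\tau}$ such that
\begin{equation}\label{eq:flat}
|\langle v_i,e_i\rangle|\ge b\quad(1\le i\le m),
\qquad
\sum_{i=1}^m|\langle v,e_i\rangle|^2\le(2^\tau b)^2\quad(v\in\cM).
\end{equation}
\end{lemma}

\begin{proof}
Let $V_0=\{0\}$. Given $V_n$, choose $x_{n+1}\in\cM$ at maximal distance $\kappa_n$ from $V_n$, and put $V_{n+1}=V_n+\C x_{n+1}$. The sequence $\kappa_n\ge d_n(\cM)>0$ is nonincreasing and is not $O(n^{-\tau})$. Hence $2^{j\tau}\kappa_{2^j}$ is unbounded, and infinitely many $m=2^j$ satisfy
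\[
(2m)^\tau\kappa_{2m}\ge\max\{1,m^\tau\kappa_m\}.
\]
Take $b=\kappa_{2m}$ and $v_i=x_{m+i}$, and let $e_i$ be a unit vector in $V_{m+i}$ orthogonal to $V_{m+i-1}$. Then $|\langle v_i,e_i\rangle|=\kappa_{m+i-1}\ge b$. All $e_i$ are orthogonal to $V_m$, so the sum in \eqref{eq:flat} is at most $\kappa_m^2\le(2^\tau b)^2$.
\end{proof}

\begin{lemma}\label{lem:singular}
Suppose that a $D\times D$ matrix has diagonal entries of modulus at least $a>0$ and rows of Euclidean norm at most $a'$. Then at least $D\,a^2/(2a')^2$ of its singular values are greater than or equal to $a/2$.
\end{lemma}

\begin{proof}
Let $N$ be the number of such singular values. The trace norm is at least $Da$, and the Hilbert--Schmidt norm is at most $\sqrt D\,a'$. The Cauchy--Schwarz inequality gives $Da\le Da/2+\sqrt{ND}\,a'$.
\end{proof}

The third estimate is a standard one of Kahane--Salem--Zygmund type \cite{Kahane}. For orthonormal vectors $e_1,\ldots,e_m$ and $\alpha\in\{1,\ldots,m\}^k$, we write
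\begin{equation}\label{eq:monomials}
p_\alpha(v):=\prod_{j=1}^k\langle v,e_{\alpha_j}\rangle .
\end{equation}

\begin{lemma}\label{lem:random}
For $\Lambda\subset\{1,\ldots,m\}^k$ and a standard complex Gaussian vector $g\in\C^\Lambda$,
\[
\E\sup_{\|v\|\le1}\Bigl|\sum_{\alpha\in\Lambda}g_\alpha p_\alpha(v)\Bigr|\le C_k\sqrt m,
\]
where $C_k$ depends only on $k$.
\end{lemma}

\begin{proof}
The supremum is at most the norm of the $k$-linear form on $\C^m$ with coefficients $g_\alpha$. Take a $\frac1{2k}$-net of the unit ball of $\C^m$ with at most $(1+4k)^{2m}$ points. Replacing one argument at a time, we see that the norm of the form is at most twice its maximal modulus on the $P\le(1+4k)^{2mk}$ tuples of net points. Each of these values is a complex Gaussian variable $\zeta$ with $\mathbb P(|\zeta|^2>t)\le\ee^{-t}$. A union bound gives $\E\max|\zeta|^2\le1+\log P$.
\end{proof}

\subsection{A Gaussian criterion for nonlinear lower bounds}

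We use three known results.

\begin{lemma}\label{lem:known}
There is a universal constant $C$ such that the following hold for every probability measure $\mu$ and every $n\ge1$.
\begin{enumerate}[label=(\roman*),leftmargin=2.4em]
\item \textup{(Haussler \cite{Haussler})} For $0<\epsilon\le1$, a set of measurable $[-1,1]$-valued functions of pseudo-dimension at most $n$ can be covered by $(C/\epsilon)^{Cn}$ balls of radius $\epsilon$ in $L^2(\mu)$.
\item \textup{(Dolbeault and Cohen \cite[Theorem~1]{DC})} For each $n$-dimensional $V\subset L^2(\mu)$, there is a random set of at most $Cn$ points and a reconstruction $\tilde f$ from the values at these points such that $\E\|f-\tilde f\|^2\le C\dist(f,V)^2$ for all $f\in L^2(\mu)$.
\item \textup{(Gromov \cite{Gromov}, see \cite[Theorem~1.1]{Klartag})} For $n\le N$, every continuous map $\R^N\to\R^n$ has a fiber $\Sigma$ with $\gamma_N\{\dist(\cdot,\Sigma)\le t\}\ge\gamma_n\{|\cdot|\le t\}$ for all $t>0$.
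\end{enumerate}
\end{lemma}

Orthogonal projection onto a complex $n$-dimensional space shows that $\delta_{2n}(\cF)\le d_n(\cF)$ and $\rho_{2n}(\cF)\le d_n(\cF)$. Part (ii) gives $R_{\lceil Cn\rceil}(\cF)\le\sqrt C\,d_n(\cF)$. Truncating real and imaginary parts to $[-1,1]$ does not increase the distance to an element of $\cF$. Hence part (i) gives $\varepsilon_{\lceil C'n\log(2/\epsilon)\rceil}(\cF)\le\rho_n(\cF)+\epsilon$ with a universal $C'$. Taking $\epsilon$ to be a negative power of $n$, we obtain
\begin{equation}\label{eq:compare}
\rate(d_n)\le\rate(\rho_n)\le\rate(\varepsilon_n),
\qquad
\rate(d_n)\le\min\{\rate(\delta_n),\rate(R_n)\}.
\end{equation}

\begin{definition}[\bf Admissible exponent]\label{def:admissible}
A number $\theta>0$ is admissible for $(\cK,\cO)$ if, for arbitrarily large $N$, there are a finitely supported probability measure $\nu$ on $\cK$ and a linear map $T:\C^N\to H^\infty(\cO)$ such that
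\[
\|Tc\|_{L^2(\nu)}\ge|c|\quad(c\in\C^N),
\qquad
\E\|Tg\|_\infty\le N^{\theta+1/2},
\]
where $g$ is a standard complex Gaussian vector.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $0\le\theta_0<\infty$, and suppose that every $\theta>\theta_0$ is admissible. Then there is a probability measure $\mu$ on $\cK$ for which the five optimal errors have rate at most $\theta_0$.
\end{lemma}

\begin{proof}
For $l\ge1$, take $N_l\ge2^{10l^2}$, $\nu_l$ and $T_l$ as in Definition~\ref{def:admissible} with $\theta=\theta_0+1/l$. Put $\mu:=\sum_{l\ge1}2^{-l}\nu_l$. Fix $l$ and write
\[
N:=N_l,\qquad n:=\lfloor N/1024\rfloor,\qquad
S:=\tfrac1{15}N^{-\theta-1/2}T_l,\qquad a:=\tfrac1{15}N^{-\theta_0-2/l}.
\]
For $\xi\sim\gamma_N$, Jensen's inequality gives $\E\|T_l\xi\|_\infty\le\sqrt2\,\E\|T_lg\|_\infty$. The set $\mathcal B:=\{\xi\in\R^N:S\xi\in\cF\}$ is closed and convex. Markov's inequality and $2^{-l/2}\ge N^{-1/l}$ yield
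\begin{equation}\label{eq:body}
\gamma_N(\mathcal B)\ge\frac9{10},
\qquad
\|S\xi\|_{L^2(\mu)}\ge\frac{a|\xi|}{\sqrt N}\quad(\xi\in\R^N).
\end{equation}
Bounding the Gaussian density by its maximum and using $\Gamma(J/2+1)\ge(J/2\ee)^{J/2}$, we also have in every dimension $J$
\begin{equation}\label{eq:smallball}
\gamma_J(\mathcal W)\le(\sqrt\ee/4)^J\le2^{-J}
\qquad\text{if }\operatorname{diam}\mathcal W\le\sqrt J/4 .
\end{equation}
By \eqref{eq:body}, for each $h\in L^2(\mu)$ the set $\mathcal W_h:=\{\xi:\|S\xi-h\|_{L^2(\mu)}\le a/12\}$ has diameter at most $\sqrt N/6\le\sqrt{N/2}/4$.

\step{Step 1: Entropy numbers.}
By \eqref{eq:smallball}, $2^n$ sets $\mathcal W_h$ cannot cover $\mathcal B$. Thus $\varepsilon_n(\cF)\ge a/12$.

\step{Step 2: Recovery errors.}
Fix the internal randomness of an algorithm and apply it to $S\xi$ with $\xi\sim\gamma_N$. On data that do not come from $\cF$, we extend the algorithm arbitrarily. Each query reveals two real linear functionals of $\xi$, chosen on the basis of the earlier answers. By induction over the queries, the conditional law of $\xi$ given all answers is a standard Gaussian measure on an affine subspace of dimension at least $N-2n\ge N/2$. The output $h$ is determined by the answers, so \eqref{eq:smallball} gives $\mathbb P(\xi\in\mathcal W_h)\le2^{-N/2}$. Hence, with probability at least $1/2$, we have $S\xi\in\cF$ and an error larger than $a/12$. Averaging over the internal randomness gives $R_n(\cF)\ge a/24$.

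\step{Step 3: Manifold widths.}
Let $E:\cF\to\R^n$ be continuous, and let $\Pi$ be the nearest-point projection of $\R^N$ onto $\mathcal B$, which is $1$-Lipschitz. By Lemma~\ref{lem:known}(iii) and Markov's inequality, $E\circ S\circ\Pi$ has a fiber $\Sigma$ whose closed $2\sqrt n$-neighborhood has measure at least $3/4$. By \eqref{eq:body} and \eqref{eq:smallball}, this neighborhood contains $\xi,\xi'\in\mathcal B$ with $|\xi-\xi'|>\sqrt N/4$. Choose $\zeta,\zeta'\in\Sigma$ within distance $2\sqrt n$ of $\xi,\xi'$, respectively. Since $\Pi$ fixes $\xi$ and $\xi'$,
\[
|\Pi\zeta-\Pi\zeta'|\ge\sqrt N/4-4\sqrt n\ge\sqrt N/8 .
\]
The functions $S\Pi\zeta,S\Pi\zeta'\in\cF$ have the same code and distance at least $a/8$. Thus $\delta_n(\cF)\ge a/16$.

\medskip
Letting $l\to\infty$ shows that $\varepsilon_n$, $R_n$ and $\delta_n$ have rate at most $\theta_0$. The other two bounds follow from \eqref{eq:compare}.
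\end{proof}

\section{Proof of Theorems \ref{thm:hilbert} and \ref{thm:banach}}\label{sec:main}

\subsection{Upper bounds for arbitrary compact sets}

We begin with a uniform boundedness statement.

\begin{lemma}\label{lem:uniformity}
Let $\mathfrak U$ be either $\cH(\cO;\ell_2)$ or the unit ball of $\mathcal L(X,\ell_2)$, and let $w_n:=\sup_{u\in\mathfrak U}d_n(u(\cK))$. Then $\rate(w_n)=\min_{u\in\mathfrak U}s(u(\cK))$.
\end{lemma}

\begin{proof}
Clearly $s(u(\cK))\ge\rate(w_n)$ for every $u\in\mathfrak U$. For $j\ge0$, choose $u_j\in\mathfrak U$ with $d_{2^j}(u_j(\cK))\ge w_{2^j}/2$. The orthogonal sum $u=\bigoplus_j(j+2)^{-1}u_j$ belongs to $\mathfrak U$. Projecting onto its $j$-th component gives $w_{2^j}\le2(j+2)\,d_{2^j}(u(\cK))$. By monotonicity, $\rate(w_n)\ge s(u(\cK))$.
\end{proof}

\begin{lemma}\label{lem:upper}
For every compact $\cK\subset\cO$ and every $\mu$,
\[
\rate\bigl(\varepsilon_n(\cF)_{C(\cK)}\bigr)\ge\rate\bigl(d_n(\cF)_{C(\cK)}\bigr)\ge s(\cK),
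\qquad
\rate\bigl(d_n(\cF)_{L^2(\mu)}\bigr)\ge\sigma(\cK,\cO).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: The uniform norm.}
The evaluation map $\operatorname{ev}:\cO\to H^\infty(\cO)^*$, $\operatorname{ev}(x)f=f(x)$, is bounded and holomorphic \cite[Theorem~2.1]{MujicaLin}. By \eqref{eq:LZ}, $s(\operatorname{ev}(\cK))\ge s(\cK)$. Let $\epsilon>d_n(\operatorname{ev}(\cK))$, and choose $\phi_1,\ldots,\phi_n\in H^\infty(\cO)^*$ whose span has distance less than $\epsilon$ from each $\operatorname{ev}(x)$, $x\in\cK$. A partition of unity on $\cK$ provides $c_1,\ldots,c_n\in C(\cK)$ with $\|\operatorname{ev}(x)-\sum_ic_i(x)\phi_i\|\le\epsilon$. This means that
\[
\Bigl\|f-\sum_{i=1}^n\phi_i(f)c_i\Bigr\|_{C(\cK)}\le\epsilon\qquad(f\in\cF).
\]
Hence $d_n(\cF)_{C(\cK)}\le d_n(\operatorname{ev}(\cK))$. For $\epsilon\le1$, the ball of radius two in a complex $n$-dimensional normed space is covered by $(5/\epsilon)^{2n}$ balls of radius $\epsilon$. This gives the inequality for the entropy numbers.

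\step{Step 2: The mean-square norm.}
Let $w_n$ be as in Lemma~\ref{lem:uniformity} for $\mathfrak U=\cH(\cO;\ell_2)$. With $u=(f_i)\in\mathfrak U$ we associate the trace class operator $C_u:=\sum_i\langle\cdot,f_i\rangle f_i$ on $L^2(\mu)$. Orthogonal sums show that these operators form a convex set. The set
\[
\mathcal P:=\{P:0\le P\le I,\ \tr P\le n\}
\]
of operators on $L^2(\mu)$ is convex and compact in the weak operator topology, and $P\mapsto\tr((I-P)C_u)$ is continuous on it.

Let $h_1,\ldots,h_n$ be an orthonormal basis of a subspace $W\subset\ell_2$. All coordinates of $P_Wu$ belong to $V=\spann\{\langle u(\cdot),h_j\rangle\}$. Therefore the orthogonal projection $P_V\in\mathcal P$ satisfies
\[
\tr((I-P_V)C_u)=\sum_i\dist(f_i,V)^2\le\int\|u-P_Wu\|^2\,d\mu .
\]
Taking the infimum over $W$ gives $\min_{P\in\mathcal P}\tr((I-P)C_u)\le w_n^2$. By the minimax theorem \cite{Sion}, a single $P\in\mathcal P$ achieves this bound for all $u$. Now let $V$ be spanned by the eigenvectors of $P$ with eigenvalues above $1/2$. Then $\dim V\le2n$ and $I-P_V\le2(I-P)$, so
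\begin{equation}\label{eq:vector}
\sum_i\dist(f_i,V)^2\le2w_n^2\qquad\text{for all }(f_i)\in\cH(\cO;\ell_2).
\end{equation}
In particular, $d_{2n}(\cF)_{L^2(\mu)}\le\sqrt2\,w_n$, and Lemma~\ref{lem:uniformity} finishes the proof.
\end{proof}

\subsection{Amplification of linear lower bounds}

The following lemma is the central step. It turns a lower bound for linear subspaces into one for nonlinear methods.

\begin{lemma}\label{lem:amplification}
Let $\cK\subset\cO$ be holomorphically parametrized, and let $u\in\cH(\cO;\ell_2)$. Then every finite $\theta>s(u(\cK))$ is admissible for $(\cK,\cO)$.
\end{lemma}

\begin{proof}
Choose $\tau\in(s(u(\cK)),\theta)$, and then an integer $k>2\tau$ such that
\begin{equation}\label{eq:choicek}
(k+1)\Bigl(\tau+\frac12\Bigr)<(k-2\tau)\Bigl(\theta+\frac12\Bigr).
\end{equation}
Below, the constants $c_1,C_1>0$ do not depend on $m$.

\step{Step 1: Localization.}
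Write $\cK=\Phi(\cQ)$. Let $r$ be given by Lemma~\ref{lem:product} for $\cU=\Phi^{-1}(\cO)$, this $k$, and $\eta=1/k$. Cover $\cQ$ by $M$ sets of diameter at most $r$. Apply Lemma~\ref{lem:flat} to $\cM=u(\cK)$ with a large $m$, and write $v_i=u(\Phi(z_i))$ with $z_i\in\cQ$. There is a set $I\subset\{1,\ldots,m\}$ with $\#I\ge m/M$ such that all $z_i$, $i\in I$, lie in one member of the cover. Put $\Lambda:=I^k$ and $D:=\#\Lambda$, so that $(m/M)^k\le D\le m^k$.

\step{Step 2: A matrix of products.}
The functions $f_i:=\langle u\circ\Phi,e_i\rangle$ belong to $\cH(\cU)$ and satisfy $|f_i(z_i)|\ge b$. For each $\alpha\in\Lambda$, Lemma~\ref{lem:product} applied to $f_{\alpha_1},\ldots,f_{\alpha_k}$ yields a point $x_\alpha\in\cK$ with
\[
|p_\alpha(u(x_\alpha))|\ge b^{k+1}.
\]
On the other hand, \eqref{eq:flat} gives, for every $v\in\cM$,
\[
\sum_{\beta\in\Lambda}|p_\beta(v)|^2=\Bigl(\sum_{i\in I}|\langle v,e_i\rangle|^2\Bigr)^k\le(2^\tau b)^{2k}.
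\]
Consider the matrix $A:=\bigl(p_\beta(u(x_\alpha))\bigr)_{\alpha,\beta\in\Lambda}$. By Lemma~\ref{lem:singular}, the number $N$ of its singular values that are at least $b^{k+1}/2$ satisfies
\begin{equation}\label{eq:sizeN}
N\ge4^{-1-\tau k}b^2D\ge c_1m^{k-2\tau}.
\end{equation}

\step{Step 3: Random combinations.}
Let $J:\C^N\to\C^\Lambda$ be an isometry onto the span of the corresponding right singular vectors. Let $\nu$ be the average of the Dirac masses at the points $x_\alpha$, counted with multiplicity, and define
\[
Tc:=\frac{2\sqrt D}{b^{k+1}}\sum_{\beta\in\Lambda}(Jc)_\beta\,p_\beta\circ u .
\]
Then $\|Tc\|_{L^2(\nu)}=2b^{-k-1}|AJc|\ge|c|$. A standard complex Gaussian vector in $\C^\Lambda$ is distributed as the sum of $Jg$ and an independent centered vector. Since $\|u\|\le1$ on $\cO$, Jensen's inequality and Lemma~\ref{lem:random} give
\[
\E\|Tg\|_\infty\le\frac{2\sqrt D}{b^{k+1}}\,C_k\sqrt m\le C_1m^{(k+1)(\tau+1/2)}.
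\]
By \eqref{eq:choicek} and \eqref{eq:sizeN}, this is at most $N^{\theta+1/2}$ when $m$ is large, and $N\to\infty$ as $m\to\infty$.
\end{proof}

\subsection{Proof of the theorems and of Corollary \ref{cor:generic}}

\begin{proof}[Proof of Theorems~\ref{thm:hilbert} and~\ref{thm:banach}]
Write $\sigma=\sigma(\cK,\cO)$. By Lemma~\ref{lem:upper} and \eqref{eq:compare}, all five rates are at least $\sigma$ for every $\mu$. If $\sigma=\infty$, any $\mu$ gives equality. Otherwise, for each $\theta>\sigma$ there is $u\in\cH(\cO;\ell_2)$ with $s(u(\cK))<\theta$, so $\theta$ is admissible by Lemma~\ref{lem:amplification}. Lemma~\ref{lem:criterion} then provides a measure for which all five rates equal $\sigma$.

Since $\|\cdot\|_{L^2(\mu)}\le\|\cdot\|_{C(\cK)}$, Lemma~\ref{lem:upper} shows that both uniform rates lie in $[s(\cK),\sigma]$. This proves \eqref{eq:uniform} whenever $\sigma=s(\cK)$, and in particular in Hilbert spaces.
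\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
For rational $t>s(\cK)$ and integer $M\ge1$, the set of $f\in H^\infty(\cO)$ with $\dist(f,\cG_n)_{L^2(\mu)}\le Mn^{-t}$ for all $n$ is closed. Suppose that it contains a ball $f_0+r\cF$. Then the sets $(\cG_n-f_0)/r$ approximate $\cF$ with error $O(n^{-t})$, and their pseudo-dimensions are at most $n^{1+o(1)}$. Hence $\rate(\rho_n(\cF))\ge t$, contrary to Theorem~\ref{thm:hilbert}. These countably many sets are therefore nowhere dense.
\end{proof}

\begin{remark}
The role of high degrees is visible in Lemma~\ref{lem:random}. A random linear form in $m$ variables has $m$ degrees of freedom, and its supremum exceeds its typical value at a unit vector by a factor $\sqrt m$. This factor is the room that nonlinear methods can exploit. A random form of degree $k$ has about $N=m^k$ degrees of freedom, but the factor is still of order $\sqrt m=N^{1/(2k)}$. The product inequality ensures that enough of these degrees of freedom can be seen on $\cK$.
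\end{remark}

\begin{remark}
The same sampling rate holds for entire solution maps. By \eqref{eq:vector}, applying Lemma~\ref{lem:known}(ii) to all coordinates with the same points recovers every $u\in\cH(\cO;\ell_2)$ from $n$ snapshots with root mean-square error $O(n^{-t})$, for every $t<\sigma(\cK,\cO)$.
\end{remark}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

The number $\lambda(\cK)$ is the rate of the Weyl numbers of the restriction operator $X^*\to C(\cK)$, and $1/2$ is the classical threshold beyond which this operator is $2$-summing \cite{Pietsch}. Lemma~\ref{lem:multilinear} below is a relative of the tensor stability theorems for operator ideals \cite{Holub,Koenig,Pietsch}. We need constants that are geometric in the degree, and we give a direct proof that adapts the extremal arguments of Kiefer and Wolfowitz \cite{KW} and Lewis \cite{Lewis}.

\subsection{Kolmogorov widths under multilinear mappings}

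Let $L\in\mathcal L(X,\ell_2)$, and let $\nu$ be a finitely supported probability measure on a compact set $\cA\subset X$. We denote by $\omega_1(L,\nu)\ge\omega_2(L,\nu)\ge\cdots$ the square roots of the eigenvalues of $\int\langle\cdot,Lx\rangle Lx\,d\nu(x)$. Since the leading eigenvectors minimize the mean-square projection error,
\begin{equation}\label{eq:pod}
\sum_{j>n}\omega_j(L,\nu)^2\le d_n(L(\cA))^2,\qquad n\ge0.
\end{equation}
For $0<q<1$, we define
\[
\Gamma_q(\cA):=\sup_{\|L\|\le1}\ \sup_\nu\Bigl(\sum_j\omega_j(L,\nu)^q\Bigr)^{1/q}.
\]

\begin{lemma}\label{lem:multilinear}
Let $0<q<1$ and $t=1/q-1/2$. Every bounded $l$-linear mapping $A:X^l\to\ell_2$ satisfies
\[
d_n\bigl(A(\cA\times\cdots\times\cA)\bigr)\le\|A\|\,\bigl(2\Gamma_q(\cA)\bigr)^l\,(n+1)^{-t},\qquad n\ge0.
\]
\end{lemma}

\begin{proof}
By passing to finer and finer finite nets of $\cA$, we may assume that $\cA$ is finite. We may also assume that $X_0:=\spann\cA$ is not $\{0\}$.

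\step{Step 1: An extremal basis.}
Identify $X_0$ with $\C^d$. Let $\mathcal S$ be the convex hull of the matrices $xx^*$, $x\in\cA$. For $L\in\mathcal L(X,\ell_2)$, let $G_L$ be the matrix with $x^*G_Lx=\|Lx\|^2$ on $X_0$, and let $\mathcal T$ be the closure of $\{G_L:\|L\|\le1\}$. Both sets are compact and convex, the second because of orthogonal sums. They contain positive definite matrices $\Sigma_0$ and $G_0$, respectively, the second by the Hahn--Banach theorem. The function
\[
\Psi(\Sigma,G):=\tr\bigl((\Sigma^{1/2}G\Sigma^{1/2})^{q/2}\bigr)
\]
depends only on the eigenvalues of $\Sigma G$, so it does not depend on the basis of $X_0$. It is homogeneous of degree $q/2$ in each argument, and it is at most $\Gamma_q(\cA)^q$ on $\mathcal S\times\mathcal T$.

Let $(\Sigma,G)$ maximize $\Psi$ on $(\Sigma_0+\mathcal S)\times(G_0+\mathcal T)$, with maximal value $\Psi_*$. Since $\Sigma/2\in\mathcal S$ and $G/2\in\mathcal T$, we have $\Psi_*\le(2\Gamma_q(\cA))^q$. Both matrices are positive definite. Hence there is a basis $\varphi_1,\ldots,\varphi_d$ of $X_0$ in which $\Sigma=I$ and $G=\operatorname{diag}(\omega_j^2)$, with $\omega_j>0$ and $\sum_j\omega_j^q=\Psi_*$.

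In this basis, the two partial derivatives of $\Psi$ at $(\Sigma,G)$ in a direction $\Delta$ are
\[
\frac q2\sum_j\omega_j^q\Delta_{jj}
\qquad\text{and}\qquad
\frac q2\sum_j\omega_j^{q-2}\Delta_{jj}.
\]
By maximality, the first is nonpositive for $\Delta=\Sigma_0+xx^*-\Sigma$ with $x\in\cA$, and the second is nonpositive for $\Delta=G_0+G_L-G$ with $\|L\|\le1$. Dropping the positive contributions of $\Sigma_0$ and $G_0$, we obtain
\begin{align}
\sum_j\omega_j^q|c_j|^2&\le\Psi_*&&\text{for all }x=\sum_jc_j\varphi_j\in\cA,\label{eq:first}\\
\sum_j\omega_j^{q-2}\|L\varphi_j\|^2&\le\Psi_*\|L\|^2&&\text{for all }L\in\mathcal L(X,\ell_2).\label{eq:second}
\end{align}

\step{Step 2: Tensorization.}
For $\alpha\in\{1,\ldots,d\}^l$, write $\omega_\alpha=\prod_i\omega_{\alpha_i}$ and $\varphi_\alpha=(\varphi_{\alpha_1},\ldots,\varphi_{\alpha_l})$. We claim that
\begin{equation}\label{eq:HS}
\sum_\alpha\omega_\alpha^{q-2}\|A(\varphi_\alpha)\|^2\le\Psi_*^l\|A\|^2 .
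\end{equation}
For $l=1$, this is \eqref{eq:second}. If it holds for $l-1$, then the Hilbert-valued linear map
\[
x\mapsto\bigl(\omega_\beta^{q/2-1}A(x,\varphi_\beta)\bigr)_{\beta\in\{1,\ldots,d\}^{l-1}}
\]
has norm at most $\Psi_*^{(l-1)/2}\|A\|$ on $X$. Applying \eqref{eq:second} to this map proves \eqref{eq:HS}.

\step{Step 3: An enclosing ellipsoid.}
Let $x_i=\sum_jc_{i,j}\varphi_j\in\cA$ for $1\le i\le l$. Then $A(x_1,\ldots,x_l)=UWz$, where
\[
z_\alpha=\omega_\alpha^{q/2}\prod_{i=1}^lc_{i,\alpha_i},
\qquad
W=\operatorname{diag}(\omega_\alpha^{1-q}),
\]
and $U$ is the operator with columns $\omega_\alpha^{q/2-1}A(\varphi_\alpha)$. By \eqref{eq:first} and \eqref{eq:HS},
\[
|z|\le\Psi_*^{l/2},\qquad
\|U\|_{S_2}\le\Psi_*^{l/2}\|A\|,\qquad
\|W\|_{S_{q/(1-q)}}=\Psi_*^{l(1-q)/q}.
\]
Since $t=\frac12+\frac{1-q}q$, H\"older's inequality gives $|z|\,\|UW\|_{S_{1/t}}\le\Psi_*^{l/q}\|A\|$. The operator $UW$ does not depend on the $x_i$, and its $(n+1)$-th singular value is at most $(n+1)^{-t}\|UW\|_{S_{1/t}}$. Its first $n$ left singular vectors thus span a space with the asserted error.
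\end{proof}

\subsection{Proof of part (i)}

By \eqref{eq:chain}, it suffices to prove $d_n(u(\cK))=O(n^{-t})$ for $u\in\cH(\cO;\ell_2)$ and $1/2<t<\lambda(\cK)$. As in \cite{CD,LZ}, we use Taylor expansions on small balls. Choose $t'\in(t,\lambda(\cK))$, put $q=(t+1/2)^{-1}<1$, and take $r_0\in(0,1)$ with $\cK+B_X(0,r_0)\subset\cO$.

\step{Step 1: Localization.}
For $a\in\cK$ and $0<\epsilon<r_0$, let $\cA_a:=\{x-a:x\in\cK,\ \|x-a\|_X\le\epsilon\}$. By Lemma~\ref{lem:uniformity},
\[
d_n(L(\cA_a))\le2d_n(L(\cK))\le Cn^{-t'}\qquad\text{for all }\|L\|\le1 .
\]
For every finitely supported probability measure $\nu$ on $\cA_a$, \eqref{eq:pod} now implies
\[
\omega_j(L,\nu)\le\min\{\epsilon,\,C'j^{-t'-1/2}\},
\]
with $C'$ independent of $a,\epsilon,L,\nu$. Since $q(t'+1/2)>1$, dominated convergence shows that $\sup_a\Gamma_q(\cA_a)\to0$ as $\epsilon\to0$. Fix $\epsilon$ such that $2\ee\,\Gamma_q(\cA_a)/r_0\le2^{-t-1}$ for all $a\in\cK$.

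\step{Step 2: Summation over the degree.}
Expand $u$ at $a$ by Lemma~\ref{lem:taylor}. We use one dimension for $u(a)$ and $n_l=\lfloor2^{-l}n\rfloor$ dimensions for the term of degree $l$. Since $\sum_ln_l\le n$ and $n_l+1\ge2^{-l}n$, Lemma~\ref{lem:multilinear} gives
\[
d_{n+1}\bigl(u(a+\cA_a)\bigr)\le\sum_{l\ge1}2^{-(t+1)l}\,(2^{-l}n)^{-t}=n^{-t}.
\]
A finite number $M$ of the sets $a+\cA_a$ cover $\cK$. Hence $d_{M(n+1)}(u(\cK))\le n^{-t}$, which proves part (i).\qed

\begin{remark}\label{rem:affine}
For the affine model, put $b_j=\|\psi_j\|_X>0$. Then $L\sum_jy_j\psi_j=UWz$, where $z_j=b_j^{p/2}y_j$, $W=\operatorname{diag}(b_j^{1-p})$, and $U$ has columns $b_j^{p/2-1}L\psi_j$. The vector $z$ is bounded in $\ell_2$, $U\in S_2$ and $W\in S_{p/(1-p)}$. H\"older's inequality gives $\lambda(\cK)\ge1/p-1/2>1/2$, so part (i) applies.
\end{remark}

\subsection{Proof of part (ii)}

For $k\ge2$, let $m_k=2^{k^2}$, and let $X_k$ be $\C^{m_k}$ with the $\ell_{2k}$ norm and unit vectors $e_{k,i}$. Let $X$ be the $\ell_2$-sum of the $X_k$, and let $\cO$ be its open unit ball. The vectors $e_{k,i}/k$ form a null sequence. Their closed convex hull $\cK$ is therefore compact, and it is contained in $\cO$.

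\step{Step 1: A holomorphic image.}
Define $u(x):=(x_{k,i}^k)_{k,i}$. For $x=(x_k)\in\cO$, we have $\|u(x)\|_{\ell_2}^2=\sum_k\|x_k\|_{X_k}^{2k}\le1$. The map $u$ is a series of homogeneous polynomials of norm one, so $u\in\cH(\cO;\ell_2)$. The set $u(\cK)$ contains $m_k$ orthogonal vectors of length $k^{-k}$. By \eqref{eq:pod} for the uniform measure on these vectors,
\[
d_{m_k/2}(u(\cK))\ge k^{-k}/\sqrt2=m_k^{-o(1)}\qquad(k\to\infty).
\]
Thus $\sigma(\cK,\cO)=0$.

\step{Step 2: Linear images.}
Let $\|L\|\le1$. Averaging over signs gives $\sum_i|a_i|^2\|Le_{k,i}\|^2\le\|a\|_{X_k}^2$ for all $a\in X_k$. By duality between $\ell_k$ and $\ell_{k/(k-1)}$,
\[
\sum_i\|Le_{k,i}\|^{2k/(k-1)}\le1 .
\]
For any $p>2$, it follows that $\sum_i\|Le_{k,i}/k\|^p\le k^{-p}$ for all large $k$. Hence the norms of the vectors $Le_{k,i}/k$ are $p$-summable. The span of the $n$ longest of these vectors approximates $L(\cK)$ with error $O(n^{-1/p})$, so $\lambda(\cK)\ge1/2$. Part (i) and Step~1 exclude $\lambda(\cK)>1/2$.\qed

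\section{Proof of Theorem \ref{thm:sums}}\label{sec:sums}

We have $d_n(\cK)=k\,d_n(\cM)$, so $s(\cK)=s(\cM)$. By Lemma~\ref{lem:upper} and \eqref{eq:compare}, all five rates are at least $s(\cM)$, and we may assume that this number is finite. Fix $\tau>s(\cM)$. By Lemma~\ref{lem:criterion}, it suffices to show that every $\theta>\tau+\frac1{2k}$ is admissible. Independence of the summands will replace the product inequality.

\step{Step 1: Centered linear forms.}
Take $m$, $b$, $v_i$ and $e_i$ from Lemma~\ref{lem:flat}, and let $\nu_0$ be the uniform measure on $v_1,\ldots,v_m$. By Lemma~\ref{lem:singular}, at least $4^{-1-\tau}m$ singular values of the matrix $(\langle v_i,e_j\rangle)$ are greater than or equal to $b/2$. Imposing one further linear condition, we obtain a space of linear forms $\ell$, of dimension $m'\in[4^{-1-\tau}m-1,\,m]$, on which
\[
\int\ell\,d\nu_0=0,\qquad\|\ell\|_{L^2(\nu_0)}\ge b'\|\ell\|,\qquad b':=\frac b{2\sqrt m}.
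\]
Choose a basis $\ell_j=\langle\cdot,e_j'\rangle$ of this space such that the $e_j'$ are orthonormal and the $\ell_j$ are orthogonal in $L^2(\nu_0)$. Let $\Lambda$ be the set of strictly increasing $k$-tuples in $\{1,\ldots,m'\}$, and define $p_\alpha$ by \eqref{eq:monomials} with the vectors $e_j'$.

\step{Step 2: Superposition.}
Let $V_1,\ldots,V_k$ be independent with law $\nu_0$, and let $\nu$ be the law of their sum, which is supported in $\cK$. We have
\[
p_\alpha(V_1+\cdots+V_k)=\sum_\pi\prod_{j=1}^k\ell_{\alpha_j}(V_{\pi(j)}),
\]
where $\pi$ runs through all maps from $\{1,\ldots,k\}$ to itself. The terms with bijective $\pi$ have $L^2$ norm at least $(b')^k$, and they are orthogonal for distinct pairs $(\alpha,\pi)$. They are also orthogonal to every term with non-bijective $\pi$, because such a term omits one of the $V_i$ and the $\ell_j$ are centered. Hence
\[
Tc:=(b')^{-k}\sum_{\alpha\in\Lambda}c_\alpha p_\alpha
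\qquad\text{satisfies}\qquad
\|Tc\|_{L^2(\nu)}\ge|c| .
\]
Since $\cO$ is bounded and the $p_\alpha$ are $k$-homogeneous, Lemma~\ref{lem:random} gives
\[
\E\|Tg\|_\infty=O\bigl(m^{k(\tau+1/2)+1/2}\bigr).
\]
As $N=\binom{m'}{k}$ is of order $m^k$, this is at most $N^{\theta+1/2}$ for large $m$.\qed

\begin{remark}
For $k=1$ the upper endpoint is attained, so Theorem~\ref{thm:hilbert} fails for general compact sets. Let $s\ge1/2$ and $\cM=\{0\}\cup\{j^{-s}e_j:j\ge1\}\subset\ell_2$, so that $s(\cM)=s$. For $f\in\cF$, Taylor's formula gives
\[
f(j^{-s}e_j)=f(0)+j^{-s}c_j+j^{-2s}c_j',
\]
where $c$ is bounded in $\ell_2$ and $c'$ is bounded in $\ell_\infty$, uniformly in $f$. The two diagonal operators into $\ell_\infty$ that appear here have entropy numbers of order $n^{-s-1/2}$ and $n^{-2s}$, respectively \cite{Carl}. Thus $\varepsilon_n(\cF)_{C(\cM)}=O(n^{-s-1/2})$.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

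On convex sets and their holomorphic images in Hilbert spaces, the width exponent $s(\cK)$ is the exact exponent for approximating holomorphic functions, by linear methods and by each of the nonlinear methods considered. In Banach spaces, the mean-square exponent is $\sigma(\cK,\cO)$, and
\[
\lambda(\cK)>\tfrac12\quad\Longrightarrow\quad\sigma(\cK,\cO)=\lambda(\cK),
\]
with a sharp threshold.

These results concern algebraic exponents only. The lower bounds hold along a sequence of values of $n$ and for a least favorable, discrete input distribution. They describe what holomorphy alone can guarantee, and they do not exclude faster methods that use further structure of a particular PDE. When $s(\cK)<\sigma(\cK,\cO)$, we have only located the uniform entropy exponent between these two numbers, and its exact value is left open.

\end{document}
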